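\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Spaces with a bounded complete dcpo model]
{The cocountable topology has a bounded complete\\ dcpo model exactly up to the continuum}
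\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the spaces that have a bounded complete dcpo model. For every infinite cardinal $\mu$, we deduce that the topology on a set $M$ whose proper closed sets are those of cardinality at most $\mu$ has such a model if and only if $|M|\leq 2^\mu$. For the cocountable topology the threshold is therefore the continuum. We also construct, in ZFC, a regular Lindel\"of Hausdorff space and a compact KC-space that have no such model.
\end{abstract}

\maketitle

\section{Introduction}

A recurring aim of domain theory is to realize a given space as the set of maximal elements of a well-behaved poset. A dcpo $P$ is called a \emph{dcpo model} of a space $X$ when $X$ is homeomorphic to $\Max(P)$ with the relative Scott topology.

Every $T_1$ space has a dcpo model \cite{ZX-T1}, but the model cannot always be chosen bounded complete. Zhao and Xi \cite{ZX-bc} showed that this is impossible for the cofinite topology on the positive integers and possible for all Hausdorff $k$-spaces. A space with a bounded complete dcpo model is coherent and well-filtered \cite{XZ-wf}. Shen, Xi and Zhao \cite{SXZ} recently found a compact, coherent, well-filtered $T_1$ space without such a model, and a Hausdorff space that has one but is not a $k$-space. Zhao, Shen and Xi \cite{ZSX} then proved that the real line with the cocountable topology has such a model, answering a question from \cite{ZX-bc}. Their proof uses an almost disjoint family of Komj\'ath \cite{Komjath} on a set of cardinality $\mathfrak c$.

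We determine the exact range of that theorem. For a set $M$ and an infinite cardinal $\mu$, let $M_\mu$ be the space whose closed sets are $M$ and its subsets of cardinality at most $\mu$.

\begin{theorem}[Main theorem]\label{thm:main}
The space $M_\mu$ has a bounded complete dcpo model if and only if $|M|\leq2^\mu$. In particular, a set with the cocountable topology has such a model if and only if its cardinality is at most $\mathfrak c$.
\end{theorem}

The theorem of \cite{ZSX} is the case $\mu=\omega$, $|M|=\mathfrak c$. Our proof of Theorem~\ref{thm:main} does not use Komj\'ath's family. Both directions rest on the following description of all spaces with a bounded complete dcpo model.

\begin{theorem}\label{thm:char}
A space $X$ has a bounded complete dcpo model if and only if its underlying set carries a compact $T_1$ topology $\tau$ with the following property. Whenever $U$ is open in $X$ and $\cA$ is a Scott-closed subset of the dcpo of nonempty $\tau$-closed sets contained in $U$, ordered by reverse inclusion, the set $\{x:\{x\}\in\cA\}$ is closed in $U$.
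\end{theorem}

It follows that every countable Hausdorff space, every space with a coarser metrizable topology, and every refinement of the cocountable topology on a set of cardinality at most $\mathfrak c$ has such a model (Corollary~\ref{cor:positive}). It also follows that a space with such a model is a KC-space, that is, its compact subsets are closed. The counterexamples in \cite{ZX-bc,SXZ} are not KC-spaces, and we know of no earlier Hausdorff counterexample.

\begin{theorem}\label{thm:examples}
The following spaces exist in ZFC:
\begin{enumerate}[label=(\roman*)]
\item a zero-dimensional Lindel\"of Hausdorff space with no bounded complete dcpo model;
\item a compact KC-space with no bounded complete dcpo model.
\end{enumerate}
\end{theorem}

Thus, in the theorem of Zhao and Xi on Hausdorff $k$-spaces, the $k$-space hypothesis cannot be dropped even for paracompact spaces, and the Hausdorff hypothesis cannot be weakened to KC even for compact spaces.

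The dcpo in Section~\ref{sec:dcpo} is the pair-label construction of \cite{SXZ,ZSX}, with arbitrary open sets as labels. The new point is that this construction, over a suitable compact topology, yields a model whenever one exists. Lemma~\ref{lem:test} is a local form of the compactness argument of Xi and Lawson \cite{XL}. The closing-off method of Proposition~\ref{prop:bound} is standard. For the related problem of finding coarser minimal KC topologies, see Fleissner's counterexample \cite{Fleissner}.

\section{Preliminaries}

We work in ZFC and refer to \cite{Gierz,Engelking} for undefined terms. A dcpo is \emph{bounded complete} if each nonempty subset with an upper bound has a least one. By Zorn's lemma, every element of a dcpo lies below a maximal element. A set is \emph{Scott-closed} if it is a lower set closed under directed suprema. From now on, \emph{model} means bounded complete dcpo model.

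Compact spaces are not assumed to be Hausdorff. A nonempty family of sets is \emph{filtered} if the intersection of any two members contains a member. A subset $K$ of a space is compact exactly when every filtered family of closed sets meeting $K$ has an intersection that meets $K$.

We often consider a second topology $\tau$ on a space $X$. Topological terms without the prefix $\tau$ always refer to the given topology of $X$. For $U\subseteq X$, put
\[
\cC(U)=\{C\subseteq U: C\neq\varnothing\text{ and $C$ is $\tau$-closed in $X$}\}.
\]
If $\tau$ is compact, then $(\cC(U),\supseteq)$ is a dcpo. A family $\cA\subseteq\cC(U)$ is Scott-closed exactly when it is closed under supersets in $\cC(U)$ and under filtered intersections. We write
\[
\pt\cA=\{x\in U:\{x\}\in\cA\}.
\]

\begin{definition}
An \emph{auxiliary topology} for a space $X$ is a compact $T_1$ topology $\tau$ on its underlying set such that $\pt\cA$ is closed in $U$ for every open $U\subseteq X$ and every Scott-closed $\cA\subseteq\cC(U)$.
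\end{definition}

Theorem~\ref{thm:char} says that a space has a model if and only if it has an auxiliary topology.

\section{The compact auxiliary topology of a model}\label{sec:aux}

\begin{proposition}\label{prop:necessary}
Every space with a model has an auxiliary topology.
\end{proposition}

\begin{proof}
Let $X=\Max(P)$, where $P$ is a bounded complete dcpo. For $p\in P$ put $C_p=\{x\in X:p\leq x\}$, a nonempty set. Let $\tau$ be the topology with closed subbase $\{C_p:p\in P\}$. It is $T_1$ because $C_x=\{x\}$ for $x\in X$.

Suppose that $\varnothing\neq S\subseteq P$ and that $\{C_p:p\in S\}$ has the finite-intersection property. Every nonempty finite subset of $S$ is then bounded above, so it has a supremum. These suprema form a directed set, and a maximal element above its supremum lies in every $C_p$ with $p\in S$. By Alexander's subbase theorem, $\tau$ is compact.

Let $U=O\cap X$ with $O$ Scott-open, and let $\cA\subseteq\cC(U)$ be Scott-closed. Note that $C_p\in\cC(U)$ for $p\in O$. Put
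\[
O'=\{p\in O:C_p\notin\cA\}.
\]
This is an upper set, since $p\leq q$ implies $C_q\subseteq C_p$. Let $D$ be directed with $p=\bigvee D\in O'$. Then $D\cap O$ is directed with supremum $p$, so $C_p$ is the filtered intersection of the sets $C_d$ with $d\in D\cap O$. One of these sets is not in $\cA$, so $D$ meets $O'$. Hence $O'$ is Scott-open, and $U\setminus\pt\cA=O'\cap X$ is open.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\tau$ be an auxiliary topology for $X$, let $U$ be open, and let $B\subseteq U$. If $B\cap C$ is $\tau$-compact for every $C\in\cC(U)$, then $B$ is closed in $U$.
\end{lemma}

\begin{proof}
The family $\cA=\{C\in\cC(U):C\cap B\neq\varnothing\}$ is closed under supersets. If $\cF\subseteq\cA$ is filtered and $C_0\in\cF$, then every member of $\cF$ meets the $\tau$-compact set $B\cap C_0$, and therefore so does $\bigcap\cF$. Thus $\cA$ is Scott-closed, and $\pt\cA=B$.
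\end{proof}

\begin{corollary}\label{cor:KC}
An auxiliary topology for $X$ is coarser than the topology of $X$. Every space with a model is a KC-space.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:test} with $U=X$, every $\tau$-compact set is closed. In particular, $\tau$-closed sets are closed. Compact sets are therefore $\tau$-compact, hence closed.
\end{proof}

Given $\tau$, an infinite cardinal $\mu$ and $Y\subseteq X$, define
\[
h_\mu(Y)=\bigcup\{\cl_\tau S: S\subseteq Y,\ |\cl_\tau S|\leq\mu\}.
\]
Since $\tau$ is $T_1$, we have $Y\subseteq h_\mu(Y)$. Moreover,
\begin{equation}\label{eq:hull}
\cl_\tau(C\cap Y)\subseteq C\cap h_\mu(Y)
\quad\text{if $C$ is $\tau$-closed and $|C|\leq\mu$.}
\end{equation}

\begin{proposition}[Cardinal bound]\label{prop:bound}
Let $X$ have a model and let $\mu$ be infinite. Suppose that $X$ is covered by open sets $U$ such that every closed subset of $X$ contained in $U$ has cardinality at most $\mu$. Then $|\overline B|\leq|B|^\mu$ for every infinite $B\subseteq X$.
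\end{proposition}

\begin{proof}
Fix an auxiliary topology $\tau$ and put $\nu=|B|^\mu$. Then $\nu^\mu=\nu\geq\mu^+$, and $|Y|\leq\nu$ implies $|h_\mu(Y)|\leq\nu$. Starting from $B$, apply $h_\mu$ repeatedly, taking unions at limit stages. After $\mu^+$ stages we obtain $B^*\supseteq B$ with $|B^*|\leq\nu$. Each subset of $B^*$ of cardinality at most $\mu$ appears at an earlier stage, so $h_\mu(B^*)=B^*$.

Let $U$ belong to the cover and let $C\in\cC(U)$. By Corollary~\ref{cor:KC}, $C$ is closed, so $|C|\leq\mu$. By \eqref{eq:hull}, $B^*\cap C$ is $\tau$-closed and hence $\tau$-compact. Lemma~\ref{lem:test} shows that $B^*\cap U$ is closed in $U$. Thus $B^*$ is closed and contains $\overline B$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $M_\mu$ has a model, then $|M|\leq2^\mu$.
\end{corollary}

\begin{proof}
We may assume $|M|>\mu$. The complements of singletons form a cover as in Proposition~\ref{prop:bound}. Any subset of cardinality $\mu^+$ is dense, so $|M|\leq(\mu^+)^\mu=2^\mu$.
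\end{proof}

\begin{rem}
The Kat\v etov extension of $\omega$ is obtained by adding to the discrete space $\omega$ each free ultrafilter $u$, with basic neighbourhoods $\{u\}\cup A$ for $A\in u$. It is Hausdorff, separable, locally countable and of cardinality $2^{\mathfrak c}$. By Proposition~\ref{prop:bound}, it has no model. This space is not regular; a regular example is given in Section~\ref{sec:lindelof}.
\end{rem}

\section{The pair-label dcpo and its maximal point space}\label{sec:dcpo}

Let $\tau$ be an auxiliary topology for $X$. For $C\subseteq X$, let $\cN(C)$ be the family of open subsets of $X$ that contain $C$. Put
\[
P(X,\tau)=\{(C,\Lambda):C\in\cC(X),\ \Lambda\subseteq\cN(C)\},
\]
where $(C,\Lambda)\leq(D,\Gamma)$ means that $D\subseteq C$ and $\Lambda\subseteq\Gamma$.

\begin{theorem}\label{thm:model}
The poset $P=P(X,\tau)$ is a model of $X$.
\end{theorem}

\begin{proof}
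Let $\{(C_i,\Lambda_i):i\in I\}$ be a nonempty subset of $P$ that is directed or bounded above. The sets $C_i$ have the finite-intersection property, so their intersection lies in $\cC(X)$. It is contained in every member of every $\Lambda_i$. Hence
\begin{equation}\label{eq:sup}
\bigvee_{i\in I}(C_i,\Lambda_i)=\Bigl(\bigcap_{i\in I}C_i,\ \bigcup_{i\in I}\Lambda_i\Bigr),
\end{equation}
and $P$ is a bounded complete dcpo. Each $m_x=(\{x\},\cN(\{x\}))$ is maximal, and $(C,\Lambda)\leq m_x$ whenever $x\in C$. So $x\mapsto m_x$ is a bijection from $X$ onto $\Max(P)$.

If $U$ is open in $X$, then $\{(C,\Lambda):U\in\Lambda\}$ is Scott-open by \eqref{eq:sup}, and it contains $m_x$ exactly when $x\in U$.

Conversely, let $O$ be Scott-open, put $V=\{x:m_x\in O\}$, and let $x\in V$. The element $m_x$ is the directed supremum of the pairs $(\{x\},\Lambda)$ with $\Lambda\subseteq\cN(\{x\})$ finite and nonempty. Fix such a $\Lambda$ with $(\{x\},\Lambda)\in O$, and put $U=\bigcap\Lambda$. By \eqref{eq:sup}, the family
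\[
\cA=\{C\in\cC(U):(C,\Lambda)\notin O\}
\]
is Scott-closed. Therefore $W=U\setminus\pt\cA$ is an open set containing $x$. For $y\in W$ we have $(\{y\},\Lambda)\in O$, hence $m_y\in O$. Thus $W\subseteq V$, and $V$ is open.
\end{proof}

Proposition~\ref{prop:necessary} and Theorem~\ref{thm:model} prove Theorem~\ref{thm:char}. We next give a practical way to produce auxiliary topologies.

\begin{definition}
A \emph{compatible family} on a set $X$ is a family $\cK$ of compact Hausdorff spaces, whose underlying sets are subsets of $X$, such that for all $K,K'\in\cK$ every closed subset of $K$ meets $K'$ in a closed subset of $K'$. A \emph{piece} is a closed subspace of a member of $\cK$. A set $B\subseteq U$ is \emph{$\cK$-closed in $U$} if $B\cap L$ is closed in $L$ for every piece $L\subseteq U$.
\end{definition}

\begin{proposition}\label{prop:glue}
Let $\cK$ be a compatible family on a space $X$. Suppose that, for every open $U$, each set that is $\cK$-closed in $U$ is closed in $U$. Then $X$ has a model.
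\end{proposition}

\begin{proof}
We may add all singletons to $\cK$. By compatibility, a set is a finite union of pieces exactly when it is covered by finitely many members of $\cK$ and meets every $K\in\cK$ in a closed subset of $K$. Hence $X$ and the finite unions of pieces are the closed sets of a $T_1$ topology $\tau$.

Let $\cF$ be a filtered family of nonempty $\tau$-closed sets, one of which is proper. That member is covered by finitely many members of $\cK$. Since $\cF$ is filtered, one of them, say $K$, meets every member of $\cF$. Compactness of $K$ gives $\bigcap\cF\neq\varnothing$. So $\tau$ is compact.

Let $U$ be open, let $\cA\subseteq\cC(U)$ be Scott-closed, and put $B=\pt\cA$. Let $L\subseteq U$ be a piece and let $x$ lie in the closure of $B\cap L$ in $L$. Every closed neighbourhood of $x$ in $L$ belongs to $\cC(U)$ and meets $B$, so it belongs to $\cA$. These neighbourhoods form a filtered family with intersection $\{x\}$, whence $x\in B$. Thus $B$ is $\cK$-closed in $U$, and so closed in $U$. Therefore $\tau$ is auxiliary, and Theorem~\ref{thm:model} applies.
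\end{proof}

For a countably infinite set $S$ and a point $x$, let $[S\to x]$ denote the compact Hausdorff space on $S\cup\{x\}$ whose only non-isolated point is $x$. We call $x$ its \emph{limit}. Two compact Hausdorff spaces with finite intersection are compatible, and so are two spaces of this form with the same limit. If $B$ is $\cK$-closed in $U$, then the piece $(S\cap B)\cup\{x\}$ shows that
\begin{equation}\label{eq:seq}
[S\to x]\in\cK,\quad x\in U,\quad S\cap B\text{ infinite}
\quad\Longrightarrow\quad x\in B.
\end{equation}

\begin{corollary}\label{cor:positive}
A space $X$ has a model in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $X$ has a coarser Hausdorff Fr\'echet topology;
\item $X$ is countable and Hausdorff;
\item $|X|\leq\mathfrak c$ and every countable subset of $X$ is closed.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:glue} and \eqref{eq:seq}, it suffices to find a compatible family that contains, whenever $x\in\overline B\setminus B$, some $[S\to x]$ with $S\subseteq B$.

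In case (i), take all $[S\to x]$ such that $S$ converges to $x$ in the coarser topology. Uniqueness of limits gives compatibility. In case (ii), choose disjoint open neighbourhoods for each pair of distinct points. They generate a coarser second countable Hausdorff topology, so (i) applies.

For (iii) we use the usual construction of a Komj\'ath family; compare \cite[Lemma 3.1]{ZSX}. Regard $X$ as a subset of $\R$. Consider the pairs $(Q,x)$, where $x\in X$ and $Q\subseteq X$ is nonempty, countable and dense-in-itself in the Euclidean topology. There are at most $\mathfrak c$ pairs, and the Euclidean closure of each $Q$ has $\mathfrak c$ points. By recursion, choose countably infinite sets $S_{Q,x}\subseteq Q$ that converge in $\R$ to pairwise distinct reals. These sets have pairwise finite intersections, so the spaces $[S_{Q,x}\to x]$ form a compatible family. If $x\in\overline B\setminus B$, then $B$ is uncountable and hence contains some such $Q$.
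\end{proof}

\section{A compatible family for $M_\mu$}\label{sec:main}

By Corollary~\ref{cor:upper}, it remains to find a model of $M_\mu$ when $|M|\leq2^\mu$. If $|M|\leq\mu$, the space is discrete and Corollary~\ref{cor:positive}(i) applies. So let $\mu<\lambda=|M|\leq2^\mu$. We arrange $M$ as $\lambda$ disjoint copies of a tree. A large set will first reach the root of a copy that lies inside the given open set, then climb that copy, and finally reach every point from its top level.

Choose a set $E$ of $\lambda$ functions from $\mu$ to $\{0,1\}$, and put
\[
T=\{e\res\alpha:e\in E,\ \alpha\leq\mu\}.
\]
Write $\ell(t)$ for the domain of $t\in T$. Since $|T|=\lambda$, we may assume that
\[
M=\lambda\times T\times\omega.
\]
Fix a bijection $\varphi:E\to M$. Define the \emph{rows} and the \emph{slices} of $M$ by
\[
R(\delta,t)=\{(\delta,t,n):n<\omega\},\qquad
M_{\alpha,n}=\{(\delta,t,n):\delta<\lambda,\ \ell(t)=\alpha\}.
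\]
The slices, for $\alpha\leq\mu$ and $n<\omega$, partition $M$ into $\mu$ sets. Fix a map $r:M\to\lambda$ that is injective on each slice and satisfies $r(\delta,\varnothing,n)=\delta$. Let $\cK$ consist of the following spaces.

\begin{enumerate}[label=(K\arabic*)]
\item For each $\delta<\lambda$ and $t\in T\setminus E$, partition $R(\delta,t)$ into infinite sets $S_y$, one for each point $y$ of each row $R(\delta,s)$ with $s$ an immediate successor of $t$ in $T$. Include all the spaces $[S_y\to y]$. For $\delta<\lambda$ and $e\in E$, include $[R(\delta,e)\to\varphi(e)]$.
\item For $\delta<\lambda$, $e\in E$ and $n<\omega$, include the \emph{column}
\[
\{(\delta,e\res\alpha,n):\alpha\leq\mu\},
\]
with the order topology of the ordinal $\mu+1$.
\item Include $[S\to(\gamma,\varnothing,n+1)]$ whenever $S$ is contained in a slice $M_{\alpha,n}$ and $r[S]$ has order type $\omega$ and supremum $\gamma<\lambda$.
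\end{enumerate}

\begin{lemma}\label{lem:compatible}
The family $\cK$ is compatible.
\end{lemma}

\begin{proof}
A row meets a column or a slice in at most one point, and a column meets a slice in at most one point. Hence members of different types have finite intersection. The subsets of rows used in (K1) are pairwise disjoint, so distinct members of type (K1) also have finite intersection. Two columns are disjoint or meet in a common closed initial segment. If two sets $S$ in (K3) have infinite intersection, then they lie in the same slice and determine the same $\gamma$. They therefore have the same limit.
\end{proof}

\begin{proposition}\label{prop:generate}
Let $U\subseteq M$ with $|M\setminus U|\leq\mu$. If $B$ is $\cK$-closed in $U$ and $|B|>\mu$, then $B=U$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the set of first coordinates of the points of $M\setminus U$. Then $|\Delta|\leq\mu$, and
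\begin{equation}\label{eq:intact}
\{\delta\}\times T\times\omega\subseteq U\qquad(\delta\in\lambda\setminus\Delta).
\end{equation}
Some slice $M_{\alpha,n}$ contains at least $\mu^+$ points of $B$. Choose a set $A_0\subseteq r[B\cap M_{\alpha,n}]$ of order type $\mu^+$, and put $\rho=\sup A_0\leq\lambda$. As $\rho$ has cofinality $\mu^+$, the set $\Delta\cap\rho$ is bounded in $\rho$. After discarding an initial segment of $A_0$, we may assume that the interval $[\min A_0,\rho)$ misses $\Delta$.

Let $A_{k+1}$ be the set of suprema of strictly increasing $\omega$-sequences in $A_k$. Since $\rho$ has uncountable cofinality, each $A_k$ is an unbounded subset of $[\min A_0,\rho)$. By (K3), \eqref{eq:seq}, \eqref{eq:intact} and induction on $k$,
\[
(\gamma,\varnothing,n+k)\in B\qquad(k\geq1,\ \gamma\in A_k).
\]
Choose a strictly increasing $\omega$-sequence in $\bigcup_kA_k$ with infinitely many terms in each $A_k$. Its supremum $\delta$ lies in every $A_{k+1}$. Thus $\delta\notin\Delta$, and $B$ contains all but finitely many points of $R(\delta,\varnothing)$.

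We show by induction on $\ell(t)\geq1$ that $R(\delta,t)\subseteq B$. If $\ell(t)$ is a successor, then $B$ contains all but finitely many points of the preceding row, and (K1), \eqref{eq:seq} and \eqref{eq:intact} apply. If $\ell(t)$ is a limit, consider a column through a point $(\delta,t,m)$. It is contained in $U$, so it meets $B$ in a closed subset of the column. That subset contains $(\delta,t\res\beta,m)$ for $1\leq\beta<\ell(t)$, and hence contains $(\delta,t,m)$.

Finally, let $x\in U$, say $x=\varphi(e)$. We have $R(\delta,e)\subseteq B$ and $[R(\delta,e)\to x]\in\cK$. By \eqref{eq:seq}, $x\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:upper}. For sufficiency, let $U$ be a nonempty open subset of $M_\mu$ and let $B$ be $\cK$-closed in $U$. By Proposition~\ref{prop:generate}, either $|B|\leq\mu$ or $B=U$. In both cases $B$ is closed in $U$. Lemma~\ref{lem:compatible} and Proposition~\ref{prop:glue} now give a model.
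\end{proof}

\section{A Lindel\"of space without a model}\label{sec:lindelof}

Let $D$ be the set of functions from a countable successor ordinal to $\mathfrak c^+$, and let $E$ be the set of functions from $\omega_1$ to $\mathfrak c^+$. For $e\in E$ put
\[
N_e=\{e\}\cup\{e\res(\alpha+1):\alpha<\omega_1\}.
\]
We topologize $X=D\cup E\cup\{\infty\}$ as follows. Points of $D$ are isolated. The basic neighbourhoods of $e\in E$ are obtained from $N_e$ by removing countably many points of $D$. The basic neighbourhoods of $\infty$ are the complements of countable unions of sets $N_e$.

\begin{lemma}
The space $X$ is zero-dimensional, Hausdorff and Lindel\"of.
\end{lemma}

\begin{proof}
The sets $N_e$ cover $D\cup E$, and any two of them meet in a countable subset of $D$. It follows that points are closed and that all basic neighbourhoods are clopen. Each $N_e$ is Lindel\"of, and the complement of any neighbourhood of $\infty$ is covered by countably many of them.
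\end{proof}

\begin{theorem}\label{thm:lindelof}
The space $X$ has no model.
\end{theorem}

\begin{proof}
Suppose that $\tau$ is an auxiliary topology for $X$, and write $h=h_{\omega_1}$. A countable set $Y$ has at most $\mathfrak c$ subsets, so $|h(Y)|\leq\mathfrak c$.

We define $e\in E$ by recursion. Given $e\res\alpha$, put $b_\beta=e\res(\beta+1)$ for $\beta<\alpha$ and $Y_\alpha=\{b_\beta:\beta<\alpha\}$. Choose $e(\alpha)<\mathfrak c^+$ different from $f(\alpha)$ for every $f\in h(Y_\alpha)\setminus\{\infty\}$ whose domain contains $\alpha$.

Put $U=N_e$ and $B=U\setminus\{e\}$. Every point of $U\setminus Y_\alpha$ takes the value $e(\alpha)$ at $\alpha$, so $h(Y_\alpha)\cap U\subseteq Y_\alpha$. Since $|U|=\omega_1$, formula \eqref{eq:hull} gives
\begin{equation}\label{eq:left}
C\cap Y_\alpha\text{ is $\tau$-closed}\qquad(C\in\cC(U),\ \alpha<\omega_1).
\end{equation}

We claim that $\cA=\{C\in\cC(U):C\cap B\neq\varnothing\}$ is Scott-closed. The argument is the familiar one showing that a countably compact left-separated space is compact. Let $\cF\subseteq\cA$ be filtered, and for $C\in\cF$ let $\alpha(C)$ be the least $\alpha$ with $b_\alpha\in C$.

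If the ordinals $\alpha(C)$ have no maximum, choose $C_0\supseteq C_1\supseteq\cdots$ in $\cF$ with $\alpha(C_n)$ strictly increasing, and let $\delta=\sup_n\alpha(C_n)<\omega_1$. By \eqref{eq:left}, the sets $C_n\cap Y_\delta$ form a decreasing sequence of nonempty $\tau$-closed sets. Their intersection is empty, contrary to the compactness of $\tau$.

So some $C_0\in\cF$ attains the maximum $\alpha$. Given $C\in\cF$, take $C'\in\cF$ with $C'\subseteq C\cap C_0$. Then $\alpha(C')=\alpha$, so $b_\alpha\in C$. Hence $\bigcap\cF\in\cA$, and the claim follows.

Consequently $B=\pt\cA$ is closed in $U$. This is impossible, because $e\in\overline B$.
\end{proof}

This proves Theorem~\ref{thm:examples}(i).

\begin{rem}
Countable subsets of $X$ are closed, and $|X|=\max\{\mathfrak c^+,2^{\omega_1}\}$. So when $2^{\omega_1}\leq\mathfrak c^+$, the bound in Corollary~\ref{cor:positive}(iii) is sharp even among regular Lindel\"of spaces.
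\end{rem}

\section{A compact KC-space without a model}\label{sec:KC}

The obstruction in this section is of a different kind.

\begin{lemma}\label{lem:fixed}
If a compact space $X$ has a model, then the fixed points of every continuous map $f:X\to X$ form a closed set.
\end{lemma}

\begin{proof}
Let $\tau$ be an auxiliary topology, and put
\[
\cA=\{C\in\cC(X):C\cap f^{-1}(C)\neq\varnothing\}.
\]
By Corollary~\ref{cor:KC}, the sets $C\cap f^{-1}(C)$ are closed. Compactness of $X$ then shows that $\cA$ is Scott-closed. The set $\pt\cA$ is the set of fixed points of $f$.
\end{proof}

We shall construct a compact KC-space with an involution whose fixed point set is not closed. Write $a\subseteq^*b$ when $a\setminus b$ is finite. We use the base tree theorem \cite{BPS}; see also \cite{BDH}.

\begin{theorem}[Balcar--Pelant--Simon]
There is a family $T$ of infinite subsets of $\omega$, ordered by $s\leq t\iff t\subseteq^*s$, such that:
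\begin{enumerate}[label=(\roman*)]
\item $T$ is a tree, and incomparable members have finite intersection;
\item every member of $T$ has infinitely many immediate successors;
\item for every infinite $A\subseteq\omega$ there is $t\in T$ with $t\subseteq^*A$.
\end{enumerate}
\end{theorem}

A \emph{path} is a downward closed chain in $T$, possibly empty. Let $Z$ be the set of paths. Put $\hat t=\{s\in T:s\leq t\}$, and for $z\in Z$ let $\suc z$ be the set of $t\in T$ with $\hat t\setminus\{t\}=z$. We need three elementary facts about paths $y,y',z$.
\begin{enumerate}[label=(P\arabic*)]
\item If $s\in y\setminus z$, then $y\cap z=\hat s\cap z$.
\item If $y\supsetneq z$, then $y$ contains exactly one member of $\suc z$. Paths containing different members of $\suc z$ meet exactly in $z$.
\item If $y\cap z\subsetneq y'\cap z$, then $y\cap y'=y\cap z$.
\end{enumerate}

For a free ultrafilter $u$ on $\omega$, the set $z_u=T\cap u$ is a path. Every $\hat t$ is of the form $z_u$ with $t\in u$. Indeed, by (i) and (ii), finitely many immediate successors of $t$ never cover all but finitely many points of $t$, so some free ultrafilter contains $t$ and none of its immediate successors.

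Let $X=\omega\cup(Z\times\{0,1\})$. For $t\in T$ put $V(t)=\{(y,i):t\in y\}$. This set is the disjoint union of the two sets
\[
V(t,i)=\{(\hat t,1-i)\}\cup\{(y,i):y\supsetneq\hat t\}\qquad(i=0,1).
\]
Declare $F\subseteq X$ closed if it satisfies the following rules for all free ultrafilters $u$, all $z\in Z$ and $i\in\{0,1\}$.
\begin{enumerate}[label=(C\arabic*)]
\item If $F\cap\omega\in u$, then $(z_u,i)\in F$.
\item If $F$ meets $V(t,i)$ for infinitely many $t\in\suc z$, then $(z,i)\in F$.
\item If $z\neq\varnothing$ and for every $t\in z$ there is $(y,i)\in F$ with $t\in y$ and $z\not\subseteq y$, then $(z,i)\in F$.
\end{enumerate}
Each premise passes to supersets, and if it holds for a union of two sets then it holds for one of them. Hence the rules define a topology. Points of $\omega$ are isolated. Note that under the premise of (C3), the sets $y\cap z$ with $(y,i)\in F\cap V(t)$ take infinitely many values for each $t\in z$.

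\begin{lemma}\label{lem:closedsets}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $s\in T$, the set $W_s=s\cup V(s)$ is clopen.
\item If $x_n\in V(t_n,i)$ for distinct $t_n\in\suc z$, then $\{(z,i)\}\cup\{x_n:n<\omega\}$ is closed.
\item Let $z\in Z$ and $t\in z$, and let $Y\subseteq Z$ be a set on which $y\mapsto y\cap z$ is injective. Then
\[
F_t=\{(y,i): t\in y,\text{ and }y\in Y\text{ or }y\subseteq z\}
\]
is closed for each fixed $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rule (C1) holds for $W_s$ and its complement, because $s\in u$ if and only if $s\in z_u$. If $s\in z$, then the premises of (C2) and (C3) at $z$ fail for $X\setminus W_s$. If $s\notin z$, they fail for $W_s$, by (P2) and (P1) respectively.

In (b) and (c) the sets miss $\omega$, so (C1) is vacuous.

(b) Any two of the paths involved meet exactly in $z$. By (P2), the premise of (C2) can hold only at $z$, and there only for the given $i$. By (P3), the intersections of these paths with any fixed path take at most two values. So the premise of (C3) never holds.

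(c) Let $z'$ be a path. At most one member of $\suc z'$ lies in $z$. By (P1), a path through any other member of $\suc z'$ meets $z$ in $z'\cap z$, and it is not contained in $z$. At most one such path occurs in $F_t$. So the premise of (C2) never holds.

Suppose that the premise of (C3) holds at $z'$, necessarily for the given $i$. By (P1), $F_t$ has at most one point in $V(s)$ when $s\notin z$. Hence $z'\subseteq z$. The premise also gives a path $y\supseteq\hat t$ with $z'\not\subseteq y$, so $z'\not\subseteq\hat t$. Both $z'$ and $\hat t$ are initial segments of $z$. Therefore $t\in z'$ and $(z',i)\in F_t$.
\end{proof}

\begin{proposition}\label{prop:compact}
The space $X$ is compact.
\end{proposition}

\begin{proof}
Let $w$ be a free ultrafilter on $X$. We find a point that lies in all closed members of $w$. If $\omega\in w$, rule (C1) provides one. Otherwise consider the path $z=\{t:V(t)\in w\}$. By (P2), for some $i$ the ultrafilter $w$ contains
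\[
\bigcup_{t\in\suc z}V(t,i)\qquad\text{or}\qquad\{(y,i):z\not\subseteq y\}.
\]
In the first case, no $V(t)$ with $t\in\suc z$ belongs to $w$, so every member of $w$ satisfies the premise of (C2). In the second case, $z\neq\varnothing$ and $V(t)\in w$ for all $t\in z$, so every member of $w$ satisfies the premise of (C3). In both cases $(z,i)$ is the required point.
\end{proof}

Let $\iota:X\to X$ fix $\omega$ pointwise and send $(z,i)$ to $(z,1-i)$. The rules are symmetric in $i$, so $\iota$ is a homeomorphism.

\begin{proposition}\label{prop:KC}
Every compact set $K\subseteq X$ is closed.
\end{proposition}

\begin{proof}
Suppose that $K$ satisfies the premise of (C2) at $(z,i)$. Choose $x_n\in K\cap V(t_n,i)$ with distinct $t_n\in\suc z$. By Lemma~\ref{lem:closedsets}(b), the decreasing sets $\{(z,i)\}\cup\{x_n:n\geq k\}$ are closed. They all meet $K$, so $(z,i)\in K$.

Suppose that $K$ satisfies the premise of (C3) at $(z,i)$. Choose $Y\subseteq Z$ with $Y\times\{i\}\subseteq K$ so that the sets $y\cap z$, for $y\in Y$, are distinct proper initial segments of $z$ with union $z$. The sets $F_t$ of Lemma~\ref{lem:closedsets}(c), for $t\in z$, form a chain of closed sets meeting $K$. Their intersection is $\{(z,i)\}$, so $(z,i)\in K$.

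Thus $K$ satisfies (C2) and (C3), and so does $\iota(K)$. Consequently
\[
K'=(K\cap\iota(K))\setminus\omega
\]
is closed. Put $A=K\cap\omega$. We verify (C1) in three steps.

\emph{Step 1. If $A\in u$, then $K$ contains $(z_u,0)$ or $(z_u,1)$.}
The free ultrafilter $u$ converges to a point of $K$. This point is not isolated, so it has the form $(z,i)$. Since each $W_s$ is clopen, $s\in z$ if and only if $s\in u$. Hence $z=z_u$.

\emph{Step 2. If $t\in T$ and $t\subseteq^*A$, then $(\hat s,0)\in K'$ for some $s\geq t$.}
Suppose not. For each $s\geq t$ we have $\hat s=z_v$ for some free ultrafilter $v$ containing $s$, and hence containing $A$. By Step 1, there is exactly one $f(s)\in\{0,1\}$ with $(\hat s,f(s))\in K$. By (C2), $s$ has an immediate successor $s'$ such that $K$ misses $V(s',1-f(s))$. This gives
\[
f(s')=1-f(s),\qquad f(q)=f(s)\quad\text{for all }q>s'.
\]
Apply this first to $t$ and then to $t'$, and take $q>(t')'$. Then $f(q)=f(t)$ and also $f(q)=f(t')=1-f(t)$, a contradiction.

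\emph{Step 3. If $A\in u$, then $K$ contains both $(z_u,0)$ and $(z_u,1)$.}
Let $W$ be a finite intersection of sets of the form $W_s$ with $s\in z_u$ or $X\setminus W_s$ with $s\notin z_u$. Then $W$ is closed and $W\cap\omega\in u$. Choose $t\in T$ with $t\subseteq^*A\cap W$. By Step 2, $(\hat s,0)\in K'$ for some $s\geq t$. Write $\hat s=z_v$ with $s\in v$. Then $W\cap\omega\in v$, so $(\hat s,0)\in W$ by (C1). Thus every such $W$ meets the closed set $K'$. By Proposition~\ref{prop:compact}, some point of $K'$ lies in all of them. Its first coordinate is $z_u$, and the definition of $K'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
By Propositions~\ref{prop:compact} and~\ref{prop:KC}, $X$ is a compact KC-space. The fixed point set of $\iota$ is $\omega$, which is not closed by (C1). By Lemma~\ref{lem:fixed}, $X$ has no model.
\end{proof}

\begin{rem}
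The Scott-closed families in Theorem~\ref{thm:char} cannot be replaced by the simpler condition of Lemma~\ref{lem:test}. Indeed, every compact KC-space satisfies that condition with $\tau$ equal to its own topology. If $B\subseteq U$ meets every closed set contained in $U$ in a compact set, then $B\cup(X\setminus U)$ is compact and hence closed.
\end{rem}

\end{document}
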